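\documentclass[12pt]{amsart}
\usepackage{times,amsfonts,amsmath,amssymb,amsthm}

\newcommand \Prob {{\mathbb P}}
\newcommand \E {{\mathbb E}}
\newcommand \R {{\mathbb R}}
\newcommand \Z {{\mathbb Z}}
\newcommand \F {{\mathcal F}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Ai}{Ai}
\DeclareMathOperator{\Conf}{Conf}
\DeclareMathOperator{\tr}{tr}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\begin{document}
\title[Rigidity for Integrable Kernels]
{A Short Proof of Rigidity for the Airy, the Bessel and the Gamma Kernel}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bufetov proved that the determinantal point processes with the Airy, the
Bessel and the Gamma kernel are rigid: the particles outside a bounded set
determine how many particles lie inside it. We give a proof that needs no
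asymptotics of special functions and no estimates of the kernel. The commutator
of the projection with the Cayley transform of the coordinate has rank at most
two and norm at most one. This bounds the variances of a sequence of additive
statistics, and bounded variance already implies rigidity. The argument applies
to every locally trace class orthogonal projection with an integrable kernel,
on a continuous or a discrete phase space, and to unbounded sets as well.
\end{abstract}

\maketitle

\section{Introduction.}

\subsection{Rigid Point Processes.}
Let $\Conf(\R)$ be the space of configurations on $\R$, that is, of collections
of particles with finitely many in each bounded set. A point process is a Borel
probability measure $\Prob$ on $\Conf(\R)$. For a Borel set $B\subset\R$, write
$\#_B\in\{0,1,\dots,\infty\}$ for the number of particles in $B$. The variables
$\#_{B'}$ with $B'\subset B$ generate a $\sigma$-algebra $\F_B$, whose
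completion under $\Prob$ is denoted by $\F_B^{\Prob}$.

\smallskip
{\bf Definition} (Ghosh \cite{G}, Ghosh and Peres \cite{GP}){\bf .}
The process $\Prob$ is {\bf rigid} if $\#_B$ is
$\F^{\Prob}_{\R\setminus B}$-measurable whenever $B$ is a bounded Borel set.
\smallskip

Throughout, $\mu$ is a $\sigma$-finite Borel measure on $\R$ and $\Pi$ is an
orthogonal projection in $L_2(\R,\mu)$ that is locally of trace class:
$\tr\chi_B\Pi\chi_B<\infty$ for bounded $B$. Processes on a half-line or on a
lattice are included by taking $\mu$ to be carried by that set. For bounded $B$
the operator $\chi_B\Pi$ is Hilbert--Schmidt, so $\Pi$ has a Hermitian kernel
$\Pi(x,y)$, and
\begin{equation}\label{loc}
\int_B\int_{\R}|\Pi(x,y)|^2\,d\mu(y)\,d\mu(x)=\tr\chi_B\Pi\chi_B<\infty .
\end{equation}
We write $\Prob_\Pi$ for the determinantal point process of $\Pi$, whose
correlation functions with respect to $\mu$ are $\det(\Pi(x_i,x_j))$; see
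\cite{S, ST} for its existence and uniqueness.

The kernel is called {\it integrable} if, for some finite $r$ and some Borel
functions $F_j,G_j\colon\R\to{\mathbb C}$,
\begin{equation}\label{integ}
(x-y)\,\Pi(x,y)=\sum_{j=1}^r F_j(x)G_j(y)
\qquad\text{for $\mu\otimes\mu$-almost all }(x,y).
\end{equation}

\begin{theorem}\label{main}
Let $\Pi$ be a locally trace class orthogonal projection with an integrable
kernel. Then $\#_B$ is $\F^{\Prob_\Pi}_{\R\setminus B}$-measurable for every
Borel set $B\subset\R$, bounded or not. In particular, $\Prob_\Pi$ is rigid.
\end{theorem}

The proof consists of Proposition \ref{crit} and Lemma \ref{rank} below. The
Airy, the Bessel and the Gamma kernel are defined by formulas of the form
\eqref{integ} with $r=2$. Theorem \ref{main} therefore contains the main result
of Bufetov \cite{B}, including its stronger, half-line form for the Airy
kernel; see Sections \ref{cont} and \ref{discr}.

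\smallskip
{\bf Remark.}
Rigidity was proved for the sine-process in \cite{G} and for the Ginibre
ensemble in \cite{GP}; see also Holroyd and Soo \cite{HS}. The proof in
\cite{B} takes a logarithmic cut-off function, estimates its variance integral
over three regions under power bounds on the kernel, and obtains these bounds
from the asymptotics of each special function. Bufetov and Shirai \cite{BS}
apply the criterion of \cite{B} to de Branges spaces, and Berezin \cite{Ber}
uses the same cut-offs for a non-Hermitian kernel, which is not covered here.
The Airy process can also be treated by Feynman--Kac formulas for the
stochastic Airy operator \cite{GGLL}.

Several ingredients of our proof are known. The recovery of $\#_B$ from
additive statistics of small variance is due to \cite{G,GP}. Averaging over
scales is used to make a bounded variance small in \cite{G} (cf.\ also
\cite{GGLL}), and its weak convergence form is a standard device in the
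recurrence theory of Dirichlet forms \cite{FOT}. Finite rank commutators
underlie the theory of integrable operators \cite{IIKS}. For orthogonal
polynomial ensembles, variances are bounded through the Christoffel--Darboux
formula by Pastur \cite{P}, and through commutators and comparison with a
resolvent by Breuer and Duits \cite{BD1,BD2}. The observation added here is
that rank and operator norm alone give a bound uniform over all scales, so that
nothing needs to be known about the functions $F_j$, $G_j$.

\subsection{Variance of Additive Functionals.}
For a bounded Borel function $f\colon\R\to\R$ of bounded support, set
$$
S_f(X)=\sum_{x\in X}f(x),\qquad Df(x,y)=\bigl(f(x)-f(y)\bigr)\Pi(x,y).
$$
The first two correlation functions and the identity $\Pi^2=\Pi$ give the
standard formula (see e.g.\ \cite[Proposition 4.1]{G})
\begin{equation}\label{var}
\Var S_f=\frac12\iint|f(x)-f(y)|^2\,|\Pi(x,y)|^2\,d\mu(x)\,d\mu(y)
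=\frac12\|Df\|^2,
\end{equation}
where the norm is that of $L_2(\mu\otimes\mu)$. This is the only property of
$\Prob_\Pi$ used in the proof of Theorem \ref{main}.

\subsection{Bounded Variance and Rigidity.}

\begin{proposition}\label{crit}
Let $f_n\colon\R\to[0,1]$ be Borel functions of bounded support such that
$f_n\to1$ pointwise and $\sup_n\Var S_{f_n}<\infty$. Then $\#_B$ is
$\F^{\Prob_\Pi}_{\R\setminus B}$-measurable for every Borel set $B$.
\end{proposition}

\begin{proof}
The sequence $Df_n$ is bounded in $L_2(\mu\otimes\mu)$ and tends to zero
pointwise, so it tends to zero weakly. The weak and the norm closure of a
convex set coincide (Mazur's theorem). Hence, for every $n$, some finite convex
combination $g_n$ of $f_n,f_{n+1},\dots$ satisfies
$\Var S_{g_n}=\frac12\|Dg_n\|^2\le2^{-n}$. These variances are summable, so
$S_{g_n}-\E S_{g_n}\to0$ almost surely.

We still have $0\le g_n\le1$ and $g_n\to1$ pointwise. Thus
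$S_{g_n\chi_B}\le\#_B$, and Fatou's lemma gives $S_{g_n\chi_B}\to\#_B$ for
every configuration, also when $\#_B=\infty$. Consequently, almost surely,
$$
\#_B=\lim_{n\to\infty}\bigl(\E S_{g_n}-S_{g_n\chi_{\R\setminus B}}\bigr),
$$
and each term on the right is $\F_{\R\setminus B}$-measurable.
\end{proof}

\section{Rigidity for integrable kernels.}

\subsection{Proof of Theorem \ref{main}.}
For $T>0$, consider the Cayley transform $u_T(x)=(T+ix)/(T-ix)$. It satisfies
\begin{equation}\label{cayley}
|u_T(x)|=1,\qquad u_T(x)-u_T(y)=\frac{2iT\,(x-y)}{(T-ix)(T-iy)} .
\end{equation}

\begin{lemma}\label{rank}
If \eqref{integ} holds, then for all $T>0$ we have
$$
I(T):=\iint|u_T(x)-u_T(y)|^2\,|\Pi(x,y)|^2\,d\mu(x)\,d\mu(y)\le r .
$$
\end{lemma}

\begin{proof}
Multiplication by $u_T$ is unitary and $\|\Pi-\frac12\|\le\frac12$. Therefore
the commutator $K=[u_T,\Pi]=[u_T,\Pi-\frac12]$ has norm at most $1$. By
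\eqref{integ} and \eqref{cayley}, its kernel is
$$
\bigl(u_T(x)-u_T(y)\bigr)\Pi(x,y)
=2iT\sum_{j=1}^r\frac{F_j(x)}{T-ix}\cdot\frac{G_j(y)}{T-iy}.
$$
Let $E$ be a bounded set of finite measure on which all $F_j$, $G_j$ are
bounded. The operator $\chi_EK\chi_E$ has at most $r$ nonzero singular values,
none larger than $1$. The square of its Hilbert--Schmidt norm, which is our
integral taken over $E\times E$, is thus at most $r$. Now let $E$ increase to
$\R$.
\end{proof}

Take
$$
f_n(x)=\max\bigl(\operatorname{Re}u_n(x),\,0\bigr)
=\max\Bigl(\frac{n^2-x^2}{n^2+x^2},\,0\Bigr).
$$
These functions take values in $[0,1]$, vanish outside $[-n,n]$ and tend to $1$
pointwise. Since $|f_n(x)-f_n(y)|\le|u_n(x)-u_n(y)|$, formula \eqref{var} gives
\begin{equation}\label{compare}
\Var S_{f_n}\le\tfrac12 I(n).
\end{equation}
By Lemma \ref{rank} the right-hand side is at most $r/2$, so Proposition
\ref{crit} applies. Theorem \ref{main} is proved. \qed

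\smallskip
{\bf Remark.}
Unlike \cite{B}, we obtain no rate at which the variances tend to zero. No rate
can hold uniformly over integrable kernels. Indeed, the projection onto the
span of $\delta_0+\delta_L$ in $\ell_2(\Z)$, $L\ne0$, satisfies \eqref{integ}
with $r=2$, and $\Var S_f=1/4$ whenever $f(0)=1$ and $f(L)=0$.

\subsection{The case of kernels with off-diagonal decay.}
This subsection is not needed for the three examples. It shows that the same
test functions also recover the general sufficient conditions of
\cite[Propositions 1.1 and 4.1]{B}, which do not assume integrability. Only the
first of the two hypotheses made there is required.

\begin{proposition}\label{decay}
Let $\mu$ be the Lebesgue measure on an open subset of $\R$ or the counting
measure on $\Z$, and let $\Pi$ be a locally trace class orthogonal projection
in $L_2(\R,\mu)$. Suppose that, for some $R\ge1$, $C>0$ and $\alpha\in(0,1/2)$,
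$$
|x-y|\,|\Pi(x,y)|\le C\bigl(|x/y|^{\alpha}+|y/x|^{\alpha}\bigr)
\qquad\text{when }|x|,|y|\ge R .
$$
Then the conclusion of Theorem \ref{main} holds.
\end{proposition}

\begin{proof}
By \eqref{compare} and Proposition \ref{crit}, it is enough to bound $I(T)$
uniformly in $T$. Put $J=[-R,R]$. By \eqref{loc}, the pairs with $x\in J$ or
$y\in J$ contribute at most $8\tr\chi_J\Pi\chi_J$. By \eqref{cayley}, the other
pairs contribute at most $16C^2\,m_T(2\alpha)\,m_T(-2\alpha)$, where
$$
m_T(\beta)=\int_{|x|>R}\frac{T|x|^\beta}{T^2+x^2}\,d\mu(x)
\le 8\,T^\beta\int_{\R}\frac{|t|^\beta\,dt}{1+t^2}<\infty,\qquad|\beta|<1 .
$$
For the Lebesgue measure, this inequality comes from substituting $x=Tt$. For
the counting measure, note first that the integrand at an integer $k\ge1$ is at
most $8$ times its value at any point of $[k,k+1]$. The factors
$T^{2\alpha}$ and $T^{-2\alpha}$ cancel.
\end{proof}

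\section{Examples: the Bessel and the Airy Kernel.}\label{cont}

All our examples have the form
\begin{equation}\label{PQ}
\Pi(x,y)=\frac{P(x)Q(y)-Q(x)P(y)}{x-y},\qquad x\ne y .
\end{equation}
Then \eqref{integ} holds with $r=2$; on the diagonal both sides vanish. As in
\cite{B}, we take as known that the three kernels define locally trace class
orthogonal projections. See \cite{TW2} for the Bessel kernel, \cite{TW1} for
the Airy kernel and \cite{BO,O} for the Gamma kernel.

\subsection{The process with the Bessel kernel.}
Let $s>-1$ and let $\mu$ be the Lebesgue measure on $(0,+\infty)$. The Bessel
kernel $\mathbf J_s$ is \eqref{PQ} with
$$
P(x)=\tfrac12\sqrt x\,J_{s+1}(\sqrt x),\qquad Q(x)=J_s(\sqrt x).
$$
Theorem \ref{main} applies directly.

\begin{proposition}
The process $\Prob_{\mathbf J_s}$ is rigid for every $s>-1$.
\end{proposition}

\subsection{The process with the Airy kernel.}
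Let $\mu$ be the Lebesgue measure on $\R$. The Airy kernel is \eqref{PQ} with
$P=\Ai$ and $Q=\Ai'$.

\begin{proposition}
The process $\Prob_{\Ai}$ is rigid. Moreover, for every $a\in\R$, the variable
$\#_{(a,+\infty)}$ is $\F^{\Prob_{\Ai}}_{(-\infty,a)}$-measurable.
\end{proposition}

\begin{proof}
Rigidity follows from Theorem \ref{main}. For the second claim, apply the
theorem to $B=[a,+\infty)$ and note that almost surely no particle lies at $a$.
\end{proof}

\section{Discrete phase space: the Gamma Kernel.}\label{discr}

Let $\mu$ be the counting measure on $\Z+\frac12$. Let the parameters $z,z'$
belong to the principal series, $z'=\bar z\notin\R$, or to the complementary
series, $z,z'\in(m,m+1)$ for some $m\in\Z$. In both cases
$$
w(x)=\Gamma(x+z+\tfrac12)\,\Gamma(x+z'+\tfrac12)>0,\qquad x\in\Z+\tfrac12 .
$$
For $z\ne z'$, the Gamma kernel $\mathbf\Gamma_{z,z'}$ of Borodin and Olshanski
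\cite{BO} is \eqref{PQ} with
$$
P(x)=\frac{\sin\pi z\,\sin\pi z'}{\pi\sin\pi(z-z')}\cdot
\frac{\Gamma(x+z+\frac12)}{\sqrt{w(x)}},\qquad
Q(x)=\frac{\Gamma(x+z'+\frac12)}{\sqrt{w(x)}} .
$$
For $z=z'$, the kernel is defined by passing to the limit. It is again of the
form \eqref{PQ}, with
$$
Q(x)=\operatorname{sgn}\Gamma(x+z+\tfrac12),\qquad
P(x)=\Bigl(\frac{\sin\pi z}{\pi}\Bigr)^2\,
\frac{\Gamma'(x+z+\frac12)}{\Gamma(x+z+\frac12)}\,Q(x).
$$
Theorem \ref{main} applies in both cases.

\begin{proposition}
The process $\Prob_{\mathbf\Gamma_{z,z'}}$ is rigid for all $z,z'$ in the
principal or the complementary series.
\end{proposition}

\begin{thebibliography}{99}

\bibitem{Ber} S. Berezin, Critical process: rigidity and variance saturation,
arXiv:2612.01759.

\bibitem{BO} A. Borodin, G. Olshanski, Random partitions and the Gamma kernel,
Adv. Math. 194 (2005), 141--202.

\bibitem{BD1} J. Breuer, M. Duits, The Nevai condition and a local law of large
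numbers for orthogonal polynomial ensembles, Adv. Math. 265 (2014), 441--484.

\bibitem{BD2} J. Breuer, M. Duits, Universality of mesoscopic fluctuations for
orthogonal polynomial ensembles, Comm. Math. Phys. 342 (2016), 491--531.

\bibitem{B} A. I. Bufetov, Rigidity of determinantal point processes with the
Airy, the Bessel and the Gamma kernel, Bull. Math. Sci. 6 (2016), 163--172;
arXiv:1506.07581.

\bibitem{BS} A. I. Bufetov, T. Shirai, Quasi-symmetries and rigidity for
determinantal point processes associated with de Branges spaces,
arXiv:1606.01564.

\bibitem{FOT} M. Fukushima, Y. Oshima, M. Takeda, Dirichlet Forms and Symmetric
Markov Processes, 2nd ed., de Gruyter, 2011.

\bibitem{GGLL} P. Y. Gaudreau Lamarre, P. Ghosal, W. Li, Y. Liao, Rigidity of
the stochastic Airy operator, arXiv:2112.10607.

\bibitem{G} S. Ghosh, Determinantal processes and completeness of random
exponentials: the critical case, Probab. Theory Related Fields 163 (2015),
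643--665; arXiv:1211.2435.

\bibitem{GP} S. Ghosh, Y. Peres, Rigidity and tolerance in point processes:
Gaussian zeros and Ginibre eigenvalues, Duke Math. J. 166 (2017), 1789--1858.

\bibitem{HS} A. E. Holroyd, T. Soo, Insertion and deletion tolerance of point
processes, Electron. J. Probab. 18 (2013), no. 74.

\bibitem{IIKS} A. R. Its, A. G. Izergin, V. E. Korepin, N. A. Slavnov,
Differential equations for quantum correlation functions, Internat. J. Modern
Phys. B 4 (1990), 1003--1037.

\bibitem{O} G. Olshanski, Difference operators and determinantal point
processes, Funct. Anal. Appl. 42 (2008), 317--329.

\bibitem{P} L. Pastur, Limiting laws of linear eigenvalue statistics for
unitary invariant matrix models, arXiv:math/0608719.

\bibitem{ST} T. Shirai, Y. Takahashi, Random point fields associated with
certain Fredholm determinants I, J. Funct. Anal. 205 (2003), 414--463.

\bibitem{S} A. Soshnikov, Determinantal random point fields, Russian Math.
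Surveys 55 (2000), 923--975.

\bibitem{TW1} C. A. Tracy, H. Widom, Level-spacing distributions and the Airy
kernel, Comm. Math. Phys. 159 (1994), 151--174.

\bibitem{TW2} C. A. Tracy, H. Widom, Level spacing distributions and the Bessel
kernel, Comm. Math. Phys. 161 (1994), 289--309.

\end{thebibliography}

\end{document}
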